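\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal S}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\sfl}{\operatorname{sf}}
\newcommand{\ec}{\operatorname{ec}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rank}{\operatorname{rank}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[The semifinite Birman--Krein formula]{The Birman--Krein formula \\ in semifinite von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spectral shift function, spectral flow, scattering matrix, limiting absorption principle, trace compatible operators, semifinite von Neumann algebra}
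\subjclass{Primary 47A40; Secondary 47A55, 46L51, 58J30}

\begin{abstract}
A Birman--Krein formula is proved for trace compatible operators affiliated with a semifinite von Neumann algebra. At almost every energy, also inside the essential spectrum, the spectral shift function is the sum of a limit of Breuer--Fredholm spectral flows and the scattering phase. The scattering matrix is constructed from a limiting absorption principle, which is shown to hold in the measure topology. Dirac operators on coverings and random surface potentials serve as examples.
\end{abstract}

\maketitle

\section{Introduction}

Let $H_0$ and $H_1=H_0+V$ be self-adjoint operators whose difference is of trace class. The spectral shift function $\xi$ of this pair has two classical interpretations. Outside the essential spectrum it is the spectral flow from $H_0$ to $H_1$. On the absolutely continuous spectrum it is the phase of the scattering matrix $S(\lambda)$, by the formula of Birman and Krein \cite{BK}
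\begin{equation}\label{F:BK}
 \det S(\lambda)=e^{-2\pi i\xi(\lambda)}\quad\text{for a.e. }\lambda .
\end{equation}
Gesztesy and Makarov \cite{GM} and Pushnitski \cite{Pu1} joined the two by writing $\xi$ as the average of an index whose jumps are the eigenphases of $S(\lambda)$. Azamov \cite{Az} showed that $\det S(\lambda)$ is already given by the absolutely continuous part of the Birman--Solomyak integral \cite{BS}. These results rest on the limiting absorption principle of Birman and \`Entina \cite{BE}: the operator
$$
 T_z=|V|^{1/2}(H_0-z)^{-1}|V|^{1/2}
$$
has boundary values in norm at almost every real point.

The spectral shift function also exists in a von Neumann algebra $\N$ with a faithful normal semifinite trace $\tau$ \cite{CP,ADS}. Azamov and Sukochev \cite{AS} extended it to trace compatible pairs, as the integral of the infinitesimal spectral flow $\tau(V\delta(H))$. The first interpretation was carried over in \cite{ACDS,ACS} for operators with $\tau$-compact resolvent. To our knowledge the second has remained without a semifinite counterpart. The closest results are the following. Kostrykin, Makarov and Skripka \cite{KMS} found an analogue of \eqref{F:BK} in finite algebras, with the characteristic function of a dissipative operator in the role of $S$. Li, Shen, Shi and Wang \cite{LSSW} proved that for $\tau$-trace class perturbations the wave operators exist and are complete on the \emph{norm absolutely continuous} subspace; see \cite{LW} for a stationary proof. Schulz-Baldes \cite{SB} obtained a Levinson theorem for weak random surface potentials on a lattice.

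A commutative example shows what has to change. Let $\N=L^\infty(0,1)$, $H_0=x$, $V=1$ and $0<\lambda<1$. Then $T_{\lambda+iy}$ converges in no $L^p$, $1\le p\le\infty$, as $y\downarrow0$. Its limit in measure, $(x-\lambda)^{-1}$, is unbounded and self-adjoint, although $\tau(\Im T_{\lambda+iy})\to\pi$. The spectrum is absolutely continuous, nothing scatters, and $\xi(\lambda)=\lambda$ is not an integer. So \eqref{F:BK} is false, and since the $\tau$-index is real valued, a formula modulo an unspecified index would say nothing.

In this note we identify the missing term. Couple $H_r=H_0+rV$ weakly to a reflected copy of $H_0$:
\begin{equation}\label{F:L}
 L_r(\lambda,\eps)=\begin{pmatrix}\lambda-H_0&\eps\\ \eps&H_r-\lambda\end{pmatrix},\qquad 0\le r\le1,\quad\eps>0 .
\end{equation}
Since $L_0^2\ge\eps^2$, this is a path of Breuer--Fredholm operators for \emph{every} $\lambda$, and it has a spectral flow $\sfl_\eps(\lambda)$. We prove that for a trace compatible pair
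\begin{equation}\label{F:main}
 \xi(\lambda)=\lim_{\eps\downarrow0}\sfl_\eps(\lambda)-\frac1{2\pi}\,\tau\big(\arg S(\lambda)\big)
\end{equation}
at almost every $\lambda$ for which $-1$ is not an eigenvalue of $S(\lambda)$. Here $\arg$ is the principal branch and $S(\lambda)$ is the scattering matrix of the time-dependent theory. The flow through the other points of $(-\eps,\eps)$ gives the other branches, which removes the condition on $-1$. In particular, wherever there is no scattering, the spectral shift function is a limit of spectral flows.

The full statement is Theorem \ref{T:main}. It needs no semiboundedness of $H_0$, no sign condition on $V$ and no summability at high energies. There are two main steps. Proposition \ref{P:LAP} shows that the limiting absorption principle survives in the measure topology. Proposition \ref{P:density} shows that the part of the spectral measure which is lost in the limit, as in the example above, is exactly the part which is not norm absolutely continuous.

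The averaged index and its relation to eigenphases are modelled on \cite{GM,Pu1}, the stationary scheme on \cite{Ya}, and Proposition \ref{P:path} on \cite{Az}. Operators like \eqref{F:L} are familiar as spectral localizers \cite{LS}, and from the theory of impurities in superconductors, where levels in the gap are expressed by scattering phases \cite{Sh}. In $\cB(\cH)$, under additional regularity assumptions, Pushnitski \cite{Pu2} proved a formula like \eqref{F:main} whose first term is the index of the pair of spectral projections of $H_0$ and $H_1$. We do not prove such an identification here.

\section{Results}

Let $\N$ be a von Neumann algebra with separable predual and faithful normal semifinite trace $\tau$, and let $L^p=L^p(\N,\tau)$. We let $\N$ act on $L^2$ by left multiplication; the results do not depend on this choice. Spectral projections are written $E^H_\Delta$, and $\ker X$ also denotes the kernel projection.

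Let $\M$ be the algebra of $\tau$-measurable operators with the measure topology. Put $n(s;X)=\tau(E^{|X|}_{(s,\infty)})$ and $\rank X=n(0;X)$. The closed ideal $\M_0$ of $\tau$-compact operators is defined by $n(s;X)<\infty$ for all $s>0$. We use the following standard facts \cite{DPS,FK,Ti}. The algebraic operations, the continuous functional calculus and the inversion of invertible elements are continuous in $\M$. The positive cone is closed and the $L^p$-norms are lower semicontinuous. A bounded sequence in $L^2$ which converges in measure converges weakly to the same limit. If $X\in\M_0$ and $e_n\uparrow1$ are projections, then $e_nXe_n\to X$. An injective Breuer--Fredholm operator of index zero is invertible in $\M$.

For projections with $\tau$-compact difference, the essential codimension
$$
 \ec(P,Q)=\tau(P\wedge Q^\perp)-\tau(P^\perp\wedge Q)
$$
is the Breuer index of $QP$ as an operator from the range of $P$ to that of $Q$. It satisfies $\ec(P,R)=\ec(P,Q)+\ec(Q,R)$. Let $\chi$ be the indicator of $[0,\infty)$. If $D=D^*$ has an inverse in $\N$, $W=W^*\in\N$ and $WD^{-1}$ is $\tau$-compact, then $\chi(D+W)-\chi(D)$ is $\tau$-compact, and the spectral flow along the segment from $D$ to $D+W$ is
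$$
 \sfl(D,D+W)=\ec\big(\chi(D+W),\chi(D)\big).
$$
For this and for the homotopy invariance of the Breuer index see \cite{BCPRSW}.

We begin with three lemmas on an index of unbounded operators. Fix $J=J^*=J^{-1}\in\N$. For $X=X^*\in\M_0$ and $|s|<1$ put
$$
 \nu_s(X)=\ec\big(E^{J+X}_{(-\infty,s]},E^J_{(-\infty,0]}\big),\qquad \nu=\nu_0 .
$$
The difference of these projections is $\tau$-compact. Indeed, $f(J+X)-f(J)$ is $\tau$-compact for bounded continuous $f$, by approximation with bounded $X$, and the indicator of $(-\infty,s]$ lies between two such functions that agree with it at $\pm1$. Note that $\nu_s(X)-\nu_{s'}(X)=\tau(E^{J+X}_{(s',s]})$ for $s'<s$.

\begin{lemma}\label{L:nu}
Let $X,Y,X_k\in\M_0$ be self-adjoint.
\begin{enumerate}
\item[(a)] $|\nu(X+Y)-\nu(X)|\le\rank Y$.
\item[(b)] $|\nu(X+Y)|\le n(\frac13;X)+n(\frac13;Y)$.
\item[(c)] If $X_k\to X$ in measure, then all limit points of $\nu(X_k)$ lie in the interval $[\nu(X)-\tau(\ker(J+X)),\,\nu(X)]$.
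\end{enumerate}
\end{lemma}

\begin{proof}
Since $\nu_s(0)=0$, all three statements follow from the inequality
$$
 \nu_s(X+Y)\le\nu_{s+\delta}(X)+n(\delta;Y),\qquad -1<s\le s+\delta<1 .
$$
To prove it, let $p=E^{J+X+Y}_{(-\infty,s]}\wedge E^{J+X}_{(s+\delta,\infty)}$, so that $\nu_s(X+Y)-\nu_{s+\delta}(X)\le\tau(p)$. The projection $q=p\wedge E^{|Y|}_{[0,\delta]}$ satisfies $q(J+X-s-\delta)q\le0$ and $q\le E^{J+X}_{(s+\delta,\infty)}$. Hence $q=0$, and so $\tau(p)\le n(\delta;Y)$.
\end{proof}

The next lemma is a form of the Birman--Schwinger principle; compare \cite{KMS} for finite algebras.

\begin{lemma}\label{L:BS}
Let $D=D^*$ have an inverse in $\N$, let $G\in\N$, and let $GD^{-1}$ be $\tau$-compact. Then $\sfl(D,D+G^*JG)=\nu(GD^{-1}G^*)$.
\end{lemma}

\begin{proof}
Put $D'=D+G^*JG$ and
\begin{gather*}
 D_1=D'\oplus(-J),\qquad D_2=D\oplus(-J-GD^{-1}G^*),\qquad P_j=\chi(D_j),\\
 U_s=\begin{pmatrix}1&sD^{-1}G^*\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ sJG&1\end{pmatrix}.
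\end{gather*}
We have to show that $\ec(P_1,P_2)=0$. Modulo $\tau$-compact operators, $P_1$ and $P_2$ equal the same diagonal projection and $U_s$ is triangular with unit diagonal. So $P_2U_sP_1$ and $P_2^\perp U_sP_1^\perp$ are Breuer--Fredholm between the corresponding ranges. Setting $s=0$, we see that their indices are $\ec(P_1,P_2)$ and $-\ec(P_1,P_2)$. It is therefore enough to prove that both are injective for $s=1$.

The quadratic forms of $D_1$ and $D_2$ have the common domain $\mathcal Q=\dom|D|^{1/2}\oplus L^2$. The operator $U_1-1$ maps into $\mathcal Q$, and completing squares gives $D_1[g]=D_2[U_1g]$ on $\mathcal Q$. The operator $P_1-P_2$ also maps into $\mathcal Q$. This follows from
$$
 2\chi(x)-1=\frac1\pi\int_\R\Re\big(x-i\sqrt{1+t^2}\big)^{-1}dt+O\big((1+x^2)^{-1}\big)
$$
and the bound $\||D|^{1/2}((D'-iu)^{-1}-(D-iu)^{-1})\|\le C|u|^{-3/2}$.

Suppose that $g=P_1g$ and $P_2U_1g=0$. Then $g=(P_1-P_2)g-P_2(U_1-1)g\in\mathcal Q$. We have $D_1[g]\ge0$, while $D_2[U_1g]<0$ unless $U_1g=0$. So $g=0$. The same argument, with the inequalities exchanged, applies to $P_2^\perp U_1P_1^\perp$.
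\end{proof}

For $0<\theta<2\pi$ let $\arg_\theta$ be the branch of the argument with values in $(\theta-2\pi,\theta]$.

\begin{lemma}\label{L:phases}
Let $T\in\M_0$, $A=\Re T$, $B=\Im T$. Suppose that $0\le B\in L^1$ and that $J+T$ is invertible in $\M$. Put
\begin{equation}\label{F:S}
 S=1-2iB^{1/2}(J+T)^{-1}B^{1/2},\qquad \mu(\theta)=\nu\big(A+\cot(\theta/2)B\big).
\end{equation}
Then $S$ is unitary, $S-1\in L^1$, and for $\theta$ and $\theta_0<\theta$ in $(0,2\pi)$
\begin{gather}
 \tau\big(\ker(J+A+\cot(\theta/2)B)\big)=\tau\big(\ker(S-e^{i\theta})\big),\label{F:ker}\\
 \mu(\theta)-\mu(\theta_0)=\tau\big(E^S\{e^{i\alpha}:\theta_0<\alpha\le\theta\}\big),\label{F:count}\\
 \Xi(T):=\int_\R\frac{\nu(A+tB)}{\pi(1+t^2)}\,dt=\frac1{2\pi}\int_0^{2\pi}\mu(\alpha)\,d\alpha
 =\mu(\theta)-\frac{\tau(\arg_\theta S)}{2\pi}.\label{F:Xi}
\end{gather}
\end{lemma}

\begin{proof}
Unitarity follows from $T-T^*=2iB$. Let $t=\cot(\theta/2)$, so that $e^{i\theta}=(t+i)/(t-i)$, and let $p$ and $p'$ be the kernel projections on the left and right of \eqref{F:ker}. We have $p=(i-t)(J+T)^{-1}Bp$. Hence $B^{1/2}p$ has right support $p$ and is annihilated by $S-e^{i\theta}$. Conversely, $Z=(J+T)^{-1}B^{1/2}p'$ satisfies $(i-t)B^{1/2}Z=p'$. Hence $Z$ has right support $p'$ and $(J+A+tB)Z=0$. This proves \eqref{F:ker}.

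In particular, $Y=J+A+t_0B$ is injective, and so invertible in $\M$, for all but countably many $t_0=\cot(\theta_0/2)$. For such $t_0$ let $K=B^{1/2}Y^{-1}B^{1/2}$. We claim that
$$
 \nu(A+tB)-\nu(A+t_0B)=\tau\big(E^K_{[1/(t_0-t),\infty)}\big),\qquad t<t_0 .
$$
If $Y$, $Y^{-1}$ and $B$ are bounded, this is Lemma \ref{L:BS} with $D=-Y$, $G=((t_0-t)B)^{1/2}$ and $1$ in place of $J$. In general, spectral truncation makes them bounded by changes of arbitrarily small rank. Then $K$ also changes by a small rank, and the claim follows from Lemma \ref{L:nu}(a), applied to both sides.

Since $J+T=Y+(i-t_0)B$, we have $S=g(K)$ with the injective function
$$
 g(k)=\frac{1-(i+t_0)k}{1+(i-t_0)k},\qquad g\Big(\frac1{t_0-t}\Big)=\frac{t+i}{t-i}.
$$
This gives \eqref{F:count} for all but countably many $\theta_0$, and by subtraction for all $\theta_0$.

The function $\mu$ is integrable by Lemma \ref{L:nu}(b), because
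\begin{equation}\label{F:dom}
 \int_\R n(\tfrac13;tB)\,t^{-2}\,dt=6\,\tau(B)<\infty .
\end{equation}
Integrating \eqref{F:count} on each side of $\theta$, we get $\arg_\theta S\in L^1$ and \eqref{F:Xi}.
\end{proof}

From now on $H_0$ is a self-adjoint operator affiliated with $\N$, $V=V^*\in\N$ and $H_r=H_0+rV$. We write $V=FJF$ with $F=|V|^{1/2}$ and $J=2\chi(V)-1$. Our only assumption is that
\begin{equation}\label{F:hyp}
 FE^{H_0}_\Delta\in L^2\quad\text{for every bounded interval }\Delta .
\end{equation}
For a pair which is trace compatible in the sense of \cite{AS}, one has $V\phi(H_r)\in L^1$ for $\phi\in C_c^\infty(\R)$, and \eqref{F:hyp} follows. By \eqref{F:hyp}, the operator $F(H_0-i)^{-1}$ is $\tau$-compact. Fix $\tau$-finite projections $e_n\uparrow1$ commuting with $J$, and let
$$
 \cB=\{H_0+FJ'F:\ J'=J'^*\in\N,\ \|J'\|\le1\}.
$$

\begin{lemma}\label{L:unif}
For every bounded $\Delta$,
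$$
 \sup_{H\in\cB}\|FE^H_\Delta\|_2<\infty,\qquad \lim_{n\to\infty}\sup_{H\in\cB}\|(1-e_n)FE^H_\Delta\|_2=0 .
$$
\end{lemma}

\begin{proof}
Let $Q=E^H_{[-a,a]}$ and $E=E^{H_0}_{[-c,c]}$ with $c>a$. Iterating the identity $H_0E^\perp Q=E^\perp Q\,HQ-E^\perp FJ'FQ$ gives
$$
 FQ=FEQ+\Lambda(FQ),\qquad \Lambda(Z)=-\sum_{k\ge0}FH_0^{-k-1}E^\perp FJ'Z(HQ)^k .
$$
The map $\Lambda$ has norm at most $\|F\|^2/(c-a)$ on both $\N$ and $L^2$. When this is at most $1/2$, the Neumann series gives $\|FQ\|_2\le2\|FE\|_2$. Next, for any $c>a$,
$$
 \|(1-e_n)FQ\|_2\le\|(1-e_n)FE\|_2+\|F\|^2(c-a)^{-1}\|FQ\|_2 .
$$
Let $n\to\infty$ and then $c\to\infty$.
\end{proof}

The spectral shift is therefore well defined as the signed measure
\begin{equation}\label{F:xi}
 \xi(\phi)=\int_0^1\tau\big(JF\phi(H_r)F\big)\,dr,\qquad\phi\in C_c(\R).
\end{equation}
For a trace compatible pair the integrand equals $\tau(V\phi(H_r))$, so this is the spectral shift function of \cite{AS}.

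We turn to the limiting absorption principle. For $H\in\cB$ let $T_z(H)=F(H-z)^{-1}F\in\M_0$.

\begin{prop}\label{P:LAP}
Let $H\in\cB$. For a.e.\ $\lambda$ the limit $T_{\lambda+i0}(H)=\lim_{y\downarrow0}T_{\lambda+iy}(H)$ exists in measure. The operator $B_H(\lambda)=\Im T_{\lambda+i0}(H)\ge0$ belongs to $L^1$ for a.e.\ $\lambda$, and for bounded Borel sets $\Delta$
\begin{equation}\label{F:Fatou}
 \frac1\pi\int_\Delta B_H(\lambda)\,d\lambda\le FE^H_\Delta F .
\end{equation}
\end{prop}

\begin{proof}
Let $I$ be a bounded open interval and $N(z)=FE^H_I(H-z)^{-1}F$. At points of $I$ the difference $T_z(H)-N(z)$ has self-adjoint norm limits, so it suffices to treat $N$. This function is holomorphic in the upper half-plane, with values in $L^1\cap\N$ and $\Im N\ge0$.

For $s>0$ put $K_s=(1-isN)^{-1}$. From $\Re K_s^{-1}\ge1$ we get $\|K_s\|\le1$ and $K_s^*K_s\le\Re K_s$. Hence
$$
 \|1-K_s(z)\|_2^2\le\Re\tau(1-K_s(z))=:h_s(z).
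$$
The function $h_s$ is harmonic, and $h_s(i)\le s\|N(i)\|_1$. So $1-K_s$, transferred to the disc, belongs to the Hardy space $H^2$ with values in the Hilbert space $L^2$. By Fatou's theorem for this space \cite[Chapter V]{SNF}, it has nontangential limits in $L^2$-norm almost everywhere, and
\begin{equation}\label{F:Hardy}
 \int_\R\frac{\|1-K_s(\lambda)\|_2^2}{\pi(1+\lambda^2)}\,d\lambda\le s\|N(i)\|_1 .
\end{equation}

The identity $K_1=K_s((1-s)K_1+s)$ passes to the boundary. It shows that $p=\ker K_1(\lambda)$ satisfies $K_s(\lambda)p=0$, so $\tau(p)\le\|1-K_s(\lambda)\|_2^2$. Taking $s=1/k\to0$ in \eqref{F:Hardy}, we find that $p=0$ for a.e.\ $\lambda$. Then $K_1(\lambda)\in1+L^2$ is invertible in $\M$, and $N=i(K_1^{-1}-1)$ converges in measure.

For $x\in\N$ and $0\le\phi\in C_c(I)$, lower semicontinuity and Fatou's lemma give
$$
 \int\phi\,\tau(x^*B_Hx)\,d\lambda\le\lim_{y\downarrow0}\int\phi\,\tau\big(x^*\Im N(\lambda+iy)x\big)\,d\lambda=\pi\tau\big(x^*F\phi(H)Fx\big).
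$$
This proves the remaining assertions.
\end{proof}

We write $T_z=T_z(H_0)$, $T_+=T_{\lambda+i0}(H_0)$, $T_-=T_+^*$ and $B=\Im T_+$. For $H=H_0+FJ'F$ the operators $1+J'T_z$ and $1-J'T_z(H)$ are inverse to each other, and this passes to the limit. So, wherever the limits for $H_0$ and $H$ both exist, $1+J'T_\pm$ is invertible in $\M$ and
\begin{equation}\label{F:BH}
 B_H=(1+T_\pm^*J')^{-1}B\,(1+J'T_\pm)^{-1}.
\end{equation}
Taking $J'=J$ and $J'=Je_n$, we see that $T_+$ and all $e_nT_+e_n$ satisfy the conditions of Lemma \ref{L:phases} for a.e.\ $\lambda$. Let $S(\lambda)$ be the unitary \eqref{F:S} with $T=T_+$. The next two propositions show that it is the scattering matrix.

Call $X\in\N$ \emph{smooth} for $H$ if $X^*E^H_\Delta X\le C|\Delta|$ for some $C$ and all Borel sets $\Delta$. By Kato's theorem \cite[Theorem 5.1]{Ka}, this implies
\begin{equation}\label{F:Kato}
 \int_\R\|X^*e^{itH}u\|_2^2\,dt\le2\pi C\|u\|_2^2,\qquad u\in L^2 .
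\end{equation}
Smooth operators form a right ideal. Let $P_H\in\N$ be the supremum of their range projections. It commutes with $H$ and with every element of $\N$ that commutes with $H$. It is the norm absolutely continuous support of \cite{LSSW}, and in $\cB(\cH)$ it is the usual absolutely continuous projection.

Let $\mathcal D_H$ be the set of smooth $X$ that have $\tau$-finite right support and satisfy $X=E^H_\Delta X$ for a bounded $\Delta$. It is dense in $P_HL^2$. Let $\cH_F$ be the smallest subspace of $L^2$ that reduces $H$ and contains $FL^2$. It is the same for all $H\in\cB$, and these operators coincide on $\cH_F^\perp$. Its projection lies in $\N$ and commutes with $P_H$. Finally, let $b_H=(B_H/\pi)^{1/2}$ and let $q_H(\lambda)$ be the support of $b_H(\lambda)$.

\begin{prop}\label{P:density}
For $H\in\cB$ and bounded Borel sets $\Delta$,
\begin{equation}\label{F:density}
 \frac1\pi\int_\Delta B_H(\lambda)\,d\lambda=FP_HE^H_\Delta F .
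\end{equation}
There is a partial isometry $\cF_H\colon L^2\to L^2(\R;L^2)$ with initial space $P_H\cH_F$ and final space $\{v:v=q_Hv\}$, such that $\cF_H(E^H_\Delta Fy)=1_\Delta b_Hy$ for $y\in\N$. It commutes with right multiplication by $\N$ and turns $H$ into multiplication by $\lambda$.
\end{prop}

\begin{proof}
If $u\in\mathcal D_H$, the measure $u^*E^H_{(\cdot)}u$ has a density, because Hilbert spaces have the Radon--Nikodym property. The density takes values in a $\tau$-finite corner and is Bochner integrable in $L^1$. The $L^1$-variation of $u^*E^H_{(\cdot)}v$ is at most $\|u\|_2\|v\|_2$, so such a density exists for all $u\in P_HL^2$. Let $\rho$ be the density for $u=P_HE^H_\Delta F$. Its Poisson integral is at most $\pi^{-1}\Im T_z(H)$ and converges to $\rho$ in $L^1$ at Lebesgue points. Hence $\rho\le b_H^2$, which is the inequality $\ge$ in \eqref{F:density}.

By \eqref{F:Fatou}, the formula for $\cF_H$ defines a contraction on $\cH_F$. Extend it by zero. Then $\cF_H$ and its adjoint commute with right multiplication and intertwine $E^H_\Delta$ with $1_\Delta$. Let $X=\cF_H^*(1_\Delta v)$, where $v\in\N\cap L^2$. For Borel sets $\Delta'$ and $y\in\N\cap L^2$,
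$$
 \|E^H_{\Delta'}Xy\|_2^2\le|\Delta\cap\Delta'|\,\|v\|^2\,\|y\|_2^2 .
$$
So $X$ is bounded and smooth. The functions $1_\Delta v$ are total, and therefore $\cF_H=\cF_HP_H$. It follows that $\|1_\Delta b_Hy\|\le\|P_HE^H_\Delta Fy\|_2$, which is the inequality $\le$ in \eqref{F:density}.

By \eqref{F:density}, $\cF_H$ is isometric on $P_H\cH_F$. A function $v$ is orthogonal to its range exactly when $b_Hv=0$ almost everywhere.
\end{proof}

Below, the indices $0$ and $1$ stand for $H_0$ and $H_1$.

\begin{prop}\label{P:wave}
The operators $e^{itH_1}e^{-itH_0}P_0$ converge strongly, as $t\to\pm\infty$, to operators $W_\pm$ with $W_\pm^*W_\pm=P_0$ and $W_\pm W_\pm^*=P_1$. The scattering operator $W_+^*W_-$ equals $\cF_0^*S(\cdot)\cF_0$ on $P_0\cH_F$ and is the identity on $P_0\cH_F^\perp$.
\end{prop}

\begin{proof}
By \eqref{F:BH}, polar decomposition gives measurable families of partial isometries $w_\pm(\lambda)\in\N$ with
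\begin{equation}\label{F:w}
 b_0(1+JT_\pm)^{-1}=w_\pm^*b_1,\qquad w_\pm^*w_\pm=q_0,\qquad w_\pm w_\pm^*=q_1 .
\end{equation}
Let $\Omega$ be a weak limit point, as $\eps\downarrow0$, of the Abel means
$$
 \Omega_\eps=2\eps\int_0^\infty e^{-2\eps t}e^{\pm itH_1}e^{\mp itH_0}\,dt .
$$
It intertwines $H_0$ with $H_1$ and preserves $\cH_F$. We claim that $\Omega=\cF_1^*w_\pm\cF_0$ on $P_0\cH_F$.

Take $X\in\mathcal D_0\cap\cH_F$ and $y\in\N\cap L^2$. Put $x=\cF_0X$, $z=\lambda\pm i\eps$ and $R_j=(H_j-z)^{-1}$. By Plancherel's theorem,
$$
 \langle\Omega_\eps X,Fy\rangle=\int_\R\tau(Y_\eps(\lambda))\,d\lambda,\qquad Y_\eps=\frac\eps\pi(R_1Fy)^*R_0X .
$$
Since $R_1F=R_0F(1+JT_z)^{-1}$, we have
$$
 Y_\eps=y^*(1+T_z^*J)^{-1}\cdot\frac\eps\pi FR_0^*R_0X .
$$
The last factor is the Poisson integral of the $L^1$-valued function $b_0x$. By Proposition \ref{P:LAP} and \eqref{F:w}, $Y_\eps(\lambda)\to y^*b_1w_\pm x$ in measure for a.e.\ $\lambda$.

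To pass to the trace, let $f_\eps$ and $g_\eps$ be the Poisson integrals of the scalar spectral measures of the vector $X$ for $H_0$ and of the vector $Fy$ for $H_1$. Smoothness gives $\frac\eps\pi\|R_0X\|^2\le C$ in operator norm. So $\|Y_\eps\|_2^2\le Cg_\eps(\lambda)$, which is bounded in $\eps$ for a.e.\ $\lambda$. Thus $Y_\eps(\lambda)$ converges weakly in $L^2$. Pairing with the $\tau$-finite right support of $X$ gives $\tau(Y_\eps)\to\tau(y^*b_1w_\pm x)$.

Moreover, $|\tau(Y_\eps)|\le(f_\eps g_\eps)^{1/2}$, where $f_\eps$ converges in $L^1(\R)$ and $g_\eps$ is bounded there. By Vitali's theorem,
$$
 \langle\Omega X,Fy\rangle=\langle w_\pm x,b_1y\rangle=\langle\cF_1^*w_\pm\cF_0X,Fy\rangle .
$$
Both operators intertwine $H_0$ with $H_1$, so the claim follows. On $\cH_F^\perp$ we have $\Omega=1$ and $P_0=P_1$. Hence $W_\pm=\Omega P_0$ is a partial isometry from $P_0$ onto $P_1$.

For $X_j\in\mathcal D_j$, the function $\|Fe^{-itH_j}X_j\|_2=\|X_j^*e^{itH_j}E^{H_j}_\Delta F\|_2$ is square integrable by \eqref{F:Kato} and Lemma \ref{L:unif}. So $\langle e^{-itH_0}X_0,e^{-itH_1}X_1\rangle$ has an integrable derivative. Therefore $P_1e^{itH_1}e^{-itH_0}P_0$ converges weakly, necessarily to $W_\pm$. For $u=P_0u$ this gives $\langle e^{itH_1}e^{-itH_0}u,W_\pm u\rangle\to\|u\|_2^2$, and strong convergence follows.

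Finally, by \eqref{F:w},
$$
 w_+^*w_-b_0=b_0(1+JT_+)^{-1}(1+JT_-)=b_0-2ib_0(J+T_+)^{-1}B=S(\lambda)b_0 .\qedhere
$$
\end{proof}

Two diagonalizations of $H_0$ that commute with right multiplication differ by a family of partial isometries in $\N$. So the $\tau$-distribution of the spectrum of $S(\lambda)$ away from $1$ depends only on the scattering operator.

\begin{prop}\label{P:xi}
The measure \eqref{F:xi} has the locally integrable density $\xi(\lambda)=\Xi(T_{\lambda+i0})$.
\end{prop}

\begin{proof}
We first work in a $\tau$-finite corner $e\N e$, $e=e_n$. Let $\log$ be the branch with a cut along the negative imaginary axis and $\log1=0$. If $M=Y+iC\in e\N e$ is invertible, with $Y=Y^*$ and $C\ge0$, then
\begin{equation}\label{F:log}
 \frac1\pi\Im\tau(\log M)=\int_\R\tau\big(E^{Y+tC}_{(-\infty,0]}\big)\frac{dt}{\pi(1+t^2)} .
\end{equation}
For $C=e$ this is a scalar identity. For invertible $C$, consider $M_s=C^{-s/2}MC^{-s/2}$. The left side does not depend on $s$, because $\frac d{ds}\tau(\log M_s)=-\tau(\log C)$ is real. Neither does the right side, because $\tau(E^Z_{(-\infty,0]})$ is the largest trace of a projection $p$ with $pZp\le0$. In general, replace $C$ by $C+\delta e$ and let $\delta\downarrow0$, using Lemma \ref{L:nu}(c) and \eqref{F:ker}.

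Let $V_n=FJe_nF\in L^1$, and consider the finite measure
$$
 \xi_n(\phi)=\int_0^1\tau\big(Je_nF\phi(H_0+rV_n)F\big)\,dr .
$$
Put $T^n_z=e_nT_ze_n$. By the resolvent identity, the Cauchy transform of $\xi_n$ is
$$
 \int_0^1\tau\big(T^n_z(J+rT^n_z)^{-1}\big)\,dr=\tau\big(\log(Je_n+T_z^n)\big)-\tau\big(\log(Je_n)\big).
$$
By \eqref{F:log}, the Poisson integral of $\xi_n$ is $\Xi(T^n_z)$, which is bounded by $\tau(e_n)$. So $\xi_n$ has a bounded density, equal a.e.\ to $\lim_{y\downarrow0}\Xi(T^n_{\lambda+iy})$. By Proposition \ref{P:LAP}, Lemma \ref{L:nu}(c) and \eqref{F:ker}, the integrand in $\Xi$ converges for a.e.\ $t$. Hence $\xi_n(\lambda)=\Xi(e_nT_+e_n)$.

Now let $n\to\infty$. Since $e_nT_+e_n\to T_+$ in measure, the integrand again converges for a.e.\ $t$. It is dominated by $n(\frac13;\Re T_+)+n(\frac13;tB)$. By \eqref{F:dom}, $\xi_n(\lambda)\to\Xi(T_+)$ for a.e.\ $\lambda$.

For trace class perturbations the integral of the infinitesimal spectral flow does not depend on the path \cite{AS}. So, for $n>m$, the measure $\xi_n-\xi_m$ is this integral over the segment from $H_0+V_m$ to $H_0+V_n$, which lies in $\cB$. For a bounded open interval $\Delta$ we get
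$$
 \int_\Delta|\xi_n-\xi_m|\,d\lambda\le\sup_{H\in\cB}\|(1-e_m)FE^H_\Delta\|_2^2=:\delta_m .
$$
By Lemma \ref{L:unif}, $\delta_m\to0$. Thus $\xi_n\to\Xi(T_+)$ in $L^1(\Delta)$.

It remains to show that $\xi_n(\phi)\to\xi(\phi)$ for $\phi\in C_c(\Delta)$. Replacing $Je_n$ and $J$ by $Je_m$ in the two integrands changes each by at most $\delta_m\|\phi\|_\infty$. For fixed $m$ the new integrands converge boundedly, since $e_mF\in L^2$ and $\phi(H_0+rV_n)\to\phi(H_r)$ strongly.
\end{proof}

The scattering phase can also be obtained by spectral averaging. Put
$$
 \xi^{(a)}(\phi)=\int_0^1\tau\big(JFP_{H_r}\phi(H_r)F\big)\,dr .
$$
The scattering matrix of the pair $H_0,H_r$ is $S_r=1-2irB^{1/2}(J+rT_+)^{-1}B^{1/2}$.

\begin{prop}\label{P:path}
For a.e.\ $\lambda$ the operator $S_r(\lambda)$ is defined for $r=0,1$ and for a.e.\ $r\in[0,1]$, and it extends to an absolutely continuous path in $1+L^1$. The density of $\xi^{(a)}$ is
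\begin{equation}\label{F:HS}
 \xi^{(a)}(\lambda)=-\frac1{2\pi i}\int_0^1\tau\Big(\frac{dS_r(\lambda)}{dr}\,S_r(\lambda)^{-1}\Big)\,dr .
\end{equation}
\end{prop}

\begin{proof}
By Propositions \ref{P:LAP} and \ref{P:density}, Lemma \ref{L:unif} and Fubini's theorem, the following holds for a.e.\ $\lambda$. The operator $B_r=B_{H_r}(\lambda)\in L^1$ exists for $r$ in a set $I\ni0,1$ of full measure, $\tau(B_r)$ is integrable in $r$, and $\xi^{(a)}(\lambda)=\pi^{-1}\int_0^1\tau(JB_r)\,dr$.

Put $Z_r=B^{1/2}(J+rT_+)^{-1}$. By \eqref{F:BH}, $Z_r^*Z_r=JB_rJ$, so $Z\in L^2([0,1];L^2)$. From $T_+-T_-=2iB$ we get $(J+sT_+)^{-1}B^{1/2}=Z_s^*S_s$, and therefore
$$
 S_r-S_s=-2i(r-s)\,Z_rJZ_s^*S_s,\qquad r,s\in I .
$$
Translations are continuous in $L^2([0,1];L^2)$, so the distributional derivative of $S_r$ is the Bochner integrable function $-2iZ_rJZ_r^*S_r$. Thus $S_r$ agrees a.e.\ with an absolutely continuous path. It does so at every $s\in I$, since the essential lower limit of $|r-s|\,\|Z_r\|_2$ as $r\to s$ is zero. Finally, $\tau(Z_rJZ_r^*)=\tau(JB_r)$.
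\end{proof}

For the operators \eqref{F:L} and $0<\theta<2\pi$, let
$$
 \sfl_\eps(\lambda,\theta)=\sfl\big(L_0(\lambda,\eps)-\eps\cos(\theta/2),\ L_1(\lambda,\eps)-\eps\cos(\theta/2)\big).
$$
Formula \eqref{F:main} corresponds to $\theta=\pi$. We can now state the main result.

\begin{thm}\label{T:main}
Let $\N$ be a von Neumann algebra with separable predual and faithful normal semifinite trace $\tau$. Let $H_0=H_0^*$ be affiliated with $\N$, let $V=V^*\in\N$ and let $H_1=H_0+V$. Suppose that the pair is trace compatible or, more generally, that \eqref{F:hyp} holds.
\begin{enumerate}
\item[(i)] The wave operators exist on the norm absolutely continuous subspace and are complete. For a.e.\ $\lambda$ the scattering matrix $S(\lambda)\in1+L^1$ is given by \eqref{F:S}, where $T=T_{\lambda+i0}$ is a limit in measure.
\item[(ii)] For a.e.\ $\lambda$ and every $\theta\in(0,2\pi)$ such that $e^{i\theta}$ is not an eigenvalue of $S(\lambda)$, the limit $\sfl(\lambda,\theta)=\lim_{\eps\downarrow0}\sfl_\eps(\lambda,\theta)$ exists, and
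$$
 \xi(\lambda)=\sfl(\lambda,\theta)-\frac1{2\pi}\,\tau\big(\arg_\theta S(\lambda)\big)=\frac1{2\pi}\int_0^{2\pi}\sfl(\lambda,\alpha)\,d\alpha .
$$
The increment of $\sfl(\lambda,\cdot)$ between two such angles is the trace of the spectral projection of $S(\lambda)$ for the corresponding arc. For the remaining $\theta$, the first equality holds for every limit point of $\sfl_\eps(\lambda,\theta)$ with an error of at most $\tau(\ker(S(\lambda)-e^{i\theta}))$.
\item[(iii)] The norm absolutely continuous part $\xi^{(a)}$ of the spectral shift function is given by \eqref{F:HS}. That is, it is minus the de la Harpe--Skandalis determinant \cite{HS} of the path of scattering matrices.
\end{enumerate}
\end{thm}

\begin{proof}
Only (ii) is left to prove. Put $h=H_0-\lambda$, $c=\eps\cos(\theta/2)$ and $y=\eps\sin(\theta/2)>0$. Since $L_0^2=h^2+\eps^2$, the operator $D=L_0-c$ has the bounded inverse $(L_0+c)(h^2+y^2)^{-1}$. Its lower right entry is
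$$
 (h+c)(h^2+y^2)^{-1}=\Re(h-iy)^{-1}+\cot(\theta/2)\Im(h-iy)^{-1}.
$$
Lemma \ref{L:BS}, applied in $M_2(\N)$ with $G=0\oplus F$ and $J\oplus J$, gives
$$
 \sfl_\eps(\lambda,\theta)=\nu\big(\Re T_{\lambda+iy}+\cot(\theta/2)\Im T_{\lambda+iy}\big).
$$
Let $\mu$ be the function \eqref{F:S} for $T=T_{\lambda+i0}$. By Proposition \ref{P:LAP}, Lemma \ref{L:nu}(c) and \eqref{F:ker}, all limit points as $\eps\downarrow0$ lie between $\mu(\theta)-\tau(\ker(S(\lambda)-e^{i\theta}))$ and $\mu(\theta)$. Now use \eqref{F:count}, \eqref{F:Xi} and Proposition \ref{P:xi}.
\end{proof}

\begin{cor}
If $P_{H_0}E^{H_0}_\Sigma=0$ for a Borel set $\Sigma$, then $\xi(\lambda)=\lim_{\eps\downarrow0}\sfl_\eps(\lambda,\theta)$ for a.e.\ $\lambda\in\Sigma$ and all $\theta$.
\end{cor}

\begin{proof}
By \eqref{F:density}, $B(\lambda)=0$, and hence $S(\lambda)=1$, for a.e.\ $\lambda\in\Sigma$.
\end{proof}

\medskip

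The theorem contains the two previously known cases. If $\N=\cB(\cH)$ with the usual trace, then $\sfl_\eps$ is an integer, and (ii) gives \eqref{F:BK}. Suppose instead that $H_0$ has $\tau$-compact resolvent. A smooth $X$ satisfies $\tau(X^*E^{H_0}_\Delta X)\le C|\Delta|\,\tau(E^{H_0}_\Delta)$, and subdividing $\Delta$ shows that $P_{H_0}=0$. The operators $L_r(\lambda,0)$ are then Breuer--Fredholm. If $\lambda$ is not an eigenvalue of $H_0$ or $H_1$, then $\sfl_\eps(\lambda)$ tends to the usual spectral flow through $\lambda$. We recover, for a.e.\ $\lambda$, the equality of spectral shift and spectral flow from \cite{ACS}.

Both terms can occur together on covering spaces. Let $H_0$ be the lift of a Dirac operator on a complete Riemannian manifold to a Galois covering. Let $\N$ be the algebra of operators commuting with the deck transformations, with the trace taken over a fundamental domain. Let $V$ be the lift of a bounded, compactly supported, self-adjoint bundle endomorphism. By elliptic regularity $E^{H_0}_\Delta$ has a smooth kernel, so \eqref{F:hyp} holds. No further assumption on the geometry at infinity is needed.

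Another example is scattering by a random surface. Let $H_0$ be the free Schr\"odinger or Dirac operator on $\R^k\times\R^m$. Let $V_\omega(x,y)$ be a bounded self-adjoint random potential, stationary in $x\in\R^k$, with
$$
 \mathbb E\int_{[0,1]^k\times\R^m}\|V_\omega(x,y)\|\,dx\,dy<\infty .
$$
Let $\N$ be the algebra of covariant operators, with the trace per unit surface area. The kernel of $E^{H_0}_\Delta$ is constant on the diagonal, so \eqref{F:hyp} holds again. For the Schr\"odinger operators studied in \cite{KS}, the distribution $-\xi'$ is the density of surface states. Theorem \ref{T:main} relates $\xi$ to the scattering phase per unit area at almost every energy and at any strength of disorder, whether or not surface states are embedded in the continuous spectrum.

\end{document}
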